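\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}

\begin{document}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\newtheorem{definition}{Definition}

\title{Comparing a theory with its constant expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Complete first-order theories are often compared by counting their countable
models or, more finely, by asking how hard those models are to classify. In
arguments of either kind, it is convenient to name finitely many elements by
constants, and one would like to know how much this can change the answer.
Write $I(T)$ for the number of countable models of a complete theory $T$, up to
isomorphism. For a complete type $q(\bar x)$ of $T$, let $T_q$ be the theory
$q(\bar d)$, where $\bar d$ is a tuple of new constants. A countable model has
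only countably many tuples, so $I(T_q)\leq\aleph_0\cdot I(T)$. There is no
obvious bound in the other direction, since the models that omit $q$ are lost.

The survey of Pillay and Tanovi\'c lists the following as open
\cite[Problem~9]{P-T}: is there a theory $T$ with $2^{\aleph_0}$ countable
models such that some $T_q$ has only $\aleph_0$, or even finitely many? We show
that there is, and that the drop can be as large as possible. We give a theory
whose countable models are as hard to classify as arbitrary countable graphs,
and which has exactly three countable models once a single element is named.

\bigskip
\noindent
\textbf{Example}: Peretyat'kin \cite{P1} considered a dense, branching tree
with meets, together with constants $c_0<c_1<\cdots$. Call a node \emph{high}
if it lies above every $c_n$. A countable model may have no high node, or a
least high node, or high nodes of which none is least. Each alternative
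determines the model, so there are three countable models.

\bigskip

We add to this tree a generic family of downward closed sets, each meeting the
chain below any node $z$ in a set with a greatest element. Such a set may
contain all of the $c_n$ even if the model has no high node. In models of that
kind, the sets containing all $c_n$ can be used to record an arbitrary graph.
Now suppose that $z$ is high. Then any set containing all $c_n$ must contain a
high node below $z$, and that node isolates the property of containing all
$c_n$. As a result, the information is erased, and the model again depends only
on how the high nodes begin.

To record graphs, we use the computable embeddings of Calvert, Cummins, Knight,
and Miller \cite{C-C-K-M}, and their way of producing them. One builds a single
large computable structure, with a piece for each atomic fact that might hold
in the input, and then keeps the pieces for the facts that do hold.

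The rest of this section fixes notation, states the main theorem, and describes
earlier work. Section~2 introduces the theory. Section~3 treats the constant
expansions that name a high node, and Section~4 treats all of the others. In
Section~5, we determine the countable values to which $2^{\aleph_0}$ can drop.
Section~6 has some questions.

\subsection{Conventions}

Languages are computable, and theories have only infinite models. Countable
structures have universes contained in $\omega$, and $D(\mathcal A)$ is the
atomic diagram of $\mathcal A$. We write $Mod(T)$ for the class of countable
models of $T$, and $UG$ for the class of countable undirected graphs without
loops. Types are complete, over the empty set, and in finitely many variables.
We allow the type in no variables, for which $T_q=T$.

\subsection{Basic definitions}

The following notion comes from \cite{C-C-K-M}, where it is stated for finite
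relational languages.

\begin{definition}
A \emph{computable embedding} of a class $K$ in a class $K'$ is a c.e.\ set
$\Phi$ of pairs $(\alpha,\varphi)$, with $\alpha$ finite, such that
\begin{enumerate}
\item for each $\mathcal A\in K$, the set
$\{\varphi:(\exists\alpha\subseteq D(\mathcal A))\,(\alpha,\varphi)\in\Phi\}$
is the atomic diagram of a structure $\Phi(\mathcal A)\in K'$, and
\item for $\mathcal A,\mathcal B\in K$, we have $\mathcal A\cong\mathcal B$ iff
$\Phi(\mathcal A)\cong\Phi(\mathcal B)$.
\end{enumerate}
We write $K\leq_c K'$ if there is such a $\Phi$.
\end{definition}

Every class of countable structures in a finite relational language embeds in
$UG$ in this sense \cite[Lemma~2.3]{C-C-K-M}. If $UG\leq_c Mod(T)$, then
renumbering the universes of the outputs gives a Borel reduction of graph
isomorphism to isomorphism on $Mod(T)$. So $T$ is then \emph{Borel complete} in
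the sense of Friedman and Stanley \cite{F-S}, and $I(T)=2^{\aleph_0}$.

\begin{thm}
\label{main}
For each integer $k\geq 1$, there is a complete decidable theory $T$ with the
following properties.
\begin{enumerate}
\item $UG\leq_c Mod(T)$.
\item There is a $1$-type $p$ such that $I(T_p)=k+2$.
\item For every type $q$, either $I(T_q)=k+2$ or $UG\leq_c Mod(T_q)$.
\end{enumerate}
\end{thm}

\subsection{Related work}

Woodrow \cite{W} and Peretyat'kin \cite{P2} found theories with finitely many
countable models for which a constant expansion has infinitely many. Omarov
\cite{O} showed that a constant expansion can also lower the number. Baizhanov
and Umbetbayev \cite{B-U} re-examined this literature and concluded that,
contrary to what had been believed, no drop from $2^{\aleph_0}$ to a countable
number had been established.

Several of our ingredients are familiar. The argument of Section~3 extends the
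analysis of Peretyat'kin's tree, and the use of colors to vary the number of
models goes back to Ehrenfeucht's examples in \cite{V}. Coding a graph by the
pairs over which a non-isolated type is realized is a standard device in the
study of $\omega$-stable theories; see Laskowski and Shelah \cite{L-S}. What we
add is a way of attaching such a coding to the tree so that one high node
destroys it.

\section{Labelled trees}

Fix $k\geq 1$. By a \emph{tree}, we mean a meet semilattice, possibly empty, in
which the predecessors of each element form a chain.

\begin{definition}
A \emph{labelled tree} consists of three disjoint sets, whose elements are
called \emph{nodes}, \emph{vertices}, and \emph{labels}, with the following
structure.
\begin{enumerate}
\item The nodes form a tree, and each node has one of the colors $1,\ldots,k$.
\item Each label $e$ has a pair of vertices $(s(e),t(e))$, called its
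\emph{ends}. The two may be equal.
\item Each label $e$ has a map $r_e$ from nodes to nodes such that
$$r_e(y\wedge z)=y\wedge r_e(z)\quad\mbox{for all nodes } y,z.\eqno(*)$$
\end{enumerate}
\end{definition}

We treat a labelled tree as a one-sorted structure for a finite language $L_0$.
It has unary predicates for the three sets and the colors, and function symbols
for $\wedge$, $s$, $t$, and $(e,z)\mapsto r_e(z)$. On arguments of the wrong
kind, a function returns its first argument. Throughout, ``substructure'' and
``embedding'' refer to $L_0$, and the empty structure is allowed.

Say that $e$ \emph{covers} $z$ if $r_e(z)=z$. Taking $y=z$ in $(*)$ gives
$r_e(z)\leq z$. Taking $y\leq z$ gives $r_e(y)=y\wedge r_e(z)$. It follows that
the nodes covered by $e$ form a downward closed set, and that $r_e(z)$ is the
greatest of them that is $\leq z$. Conversely, in a finite tree, any nonempty
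downward closed set determines in this way a map satisfying $(*)$.

\begin{lem}
\label{gen}
Suppose that $B$ is a substructure of a labelled tree, and $Y$ is a set of
nodes, each of which is $\leq$ some node of $B$. Then $B\cup Y$ is a
substructure. Also, the substructure generated by a finite set is finite, with
size bounded by a function of the size of the set.
\end{lem}

\begin{proof}
Let $y\leq z$ and $y'\leq z'$, and put $w=z\wedge z'$. Then $y\wedge w$ is $y$
or $w$, and $y'\wedge w$ is $y'$ or $w$. These two nodes are comparable, and
their meet is $y\wedge y'$. So
$$y\wedge y'\in\{y,\,y',\,z\wedge z'\}.$$
Similarly, $r_e(y)=y\wedge r_e(z)\in\{y,\,r_e(z)\}$. This proves the first
statement. It also shows that the nodes generated by nodes $z_1,\ldots,z_m$ and
labels $e_1,\ldots,e_l$ are just the $z_i\wedge z_j$ and the $r_{e_j}(z_i)$.
The only other new elements are the ends of the labels.
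\end{proof}

Let $b$ be a node of a finite labelled tree $B$. We shall use two ways of
adding a new node $y$, of any chosen color.

\bigskip
\noindent
\textbf{Inserting $y$ below $b$}. We put $y$ just below $b$, above all of the
old predecessors of $b$. A label covers $y$ iff it covers $b$. For an old node
$z$, we have $y\wedge z=y$ if $z\geq b$, and $y\wedge z=b\wedge z$ otherwise.
For each label $e$, we have $r_e(y)=y\wedge r_e(b)$.

\bigskip
\noindent
\textbf{Attaching $y$ to $b$}. Here we choose a set $S$ of labels that cover
$b$. We make $y$ a maximal node with immediate predecessor $b$, covered by just
the labels in $S$. For an old node $z$, we have $y\wedge z=b\wedge z$. For
$e\notin S$, we have $r_e(y)=r_e(b)$.

\bigskip

In both cases, the result is a labelled tree with $B$ as a substructure.

\begin{lem}
\label{amalg}
Let $A$ and $C$ be finite labelled trees whose intersection is a common
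substructure $B$. Then there is a labelled tree with universe $A\cup C$ that has
both $A$ and $C$ as substructures.
\end{lem}

\begin{proof}
We can pass from $B$ to $C$ through substructures of $C$, adding one element at
a time. First, add the new vertices. Next, add the nodes that lie below nodes of
$B$. By Lemma~\ref{gen}, each step gives a substructure, and the new node is
inserted below the least node above it that is already present. The nodes
present now form a downward closed set. Add the remaining nodes, always choosing
a minimal one. Each is attached to its immediate predecessor, except for the
root of $C$ in the case where $B$ has no nodes. Finally, add the new labels.

By induction, we may therefore suppose that $C$ comes from $B$ by one of these
steps. A new vertex is simply added to $A$. If a node $y$ is inserted below $b$,
or attached to $b$ using $S$, then we perform the same operation on $A$, with
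the same $b$, $S$, and color. The formulas above for $y\wedge z$ and $r_e(y)$
show that $C$ is a substructure of the result. If $y$ is the only node of $C$,
then all labels of $C$ cover it. In this case, we insert $y$ below the root of
$A$, or make it the only node if $A$ has none.

It remains to add a label $e$. We give it the same ends as in $C$. If $C$ has
nodes, we let $e$ cover the nodes of $A$ that are $\leq$ some node covered by
$e$ in $C$. For a node $z$ of $B$, the greatest covered node $\leq z$ is then
the greatest of the nodes $z\wedge x$, where $e$ covers $x$ in $C$. This is the
value of $r_e(z)$ in $C$, as required. If $C$ has no nodes, we let $e$ cover
just the root of $A$, if there is one.
\end{proof}

Let $T_0$ consist of the axioms for labelled trees, together with the
\emph{extension axioms}. These say, for finite labelled trees $B\subseteq C$,
that every embedding of $B$ extends to an embedding of $C$. We use the following
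form of Fra\"\i ss\'e's theorem \cite[Theorems~7.1.2 and~7.4.1]{H}. In a finite
language, a uniformly locally finite class of finite structures with the
hereditary, joint embedding, and amalgamation properties has a unique countable
limit, and the theory of the limit is $\aleph_0$-categorical and eliminates
quantifiers. Lemmas~\ref{gen} and~\ref{amalg} show that this applies to finite
labelled trees. The countable models of $T_0$ are the copies of the limit, so
$T_0$ is complete and eliminates quantifiers. By the extension axioms for
insertions, there are nodes of every color between any two nodes $y<z$.

\begin{definition}
The theory $T$ is obtained from $T_0$ by adding constants $c_n$, for
$n\in\omega$, and axioms saying that $c_0<c_1<\cdots$ are nodes of color $1$.
\end{definition}

The extension axioms show that $T$ is consistent. By quantifier elimination, the
type of a tuple in a model of $T$ is determined by the diagram of the
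substructure that it generates together with all of the $c_n$. The $c_n$ alone
generate only the chain that they form. So $T$ is complete. Since its axioms are
computable, $T$ is decidable.

A node in a model of $T$ is \emph{high} if it lies above every $c_n$. We call a
type \emph{high} if it says that one of its variables is a high node, and
\emph{low} otherwise. Let $p(x)$ say that $x$ is a high node of color $1$. This
determines a complete type, because $x$ and the $c_n$ generate only a chain.

\section{Expansions by high types}

Let $M$ be a model of $T$. The meet of two high nodes is high. So a finite
substructure $B$ that contains a high node contains a least one, which we call
$h(B)$.

\begin{definition}
A finite substructure $B$ of $M$ is \emph{$n$-capped} if it contains
$c_0,\ldots,c_n$ and a high node, and $c_n$ is the greatest node of $B$ strictly
below $h(B)$.
\end{definition}

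In an $n$-capped substructure, the remaining constants all lie in a single gap.
The next lemma shows that this fixes their relation to everything else,
including the labels.

\begin{lem}
\label{cap}
Let $B$ be a finite substructure of $M$ that contains a high node.
\begin{enumerate}
\item For all sufficiently large $n$, the set $B\cup\{c_0,\ldots,c_n\}$ is an
$n$-capped substructure.
\item Suppose that $B$ is $n$-capped and $c_n<y<h(B)$. Then $B\cup\{y\}$ is a
substructure, and it is the result of inserting $y$ below $h(B)$. In particular,
$B\cup\{c_{n+1}\}$ is $(n+1)$-capped.
\end{enumerate}
\end{lem}

\begin{proof}
All of the sets mentioned are substructures, by Lemma~\ref{gen}. A node of $B$
strictly below $h(B)$ is comparable with every $c_n$ and is not high. So it lies
below $c_n$ for all large $n$. This gives 1.

For 2, let $z$ be a node of $B$. If $z\geq h(B)$, then $y\wedge z=y$. Otherwise,
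$z\wedge h(B)\leq c_n<y$, so $y\wedge z=h(B)\wedge z$. For a label $e$, we get
$r_e(y)=y\wedge r_e(h(B))$ from $(*)$. These are the formulas for an insertion.
\end{proof}

Let $M$ and $M'$ be models of $T$. An \emph{$n$-match} is an isomorphism $g$
from an $n$-capped $B\subseteq M$ onto an $n$-capped $B'\subseteq M'$ that
respects $c_0,\ldots,c_n$ and takes $h(B)$ to $h(B')$. By Lemma~\ref{cap}, for
any $m\geq n$, we may extend $g$ to an $m$-match by adding the constants
$c_{n+1},\ldots,c_m$.

\begin{thm}
\label{high}
If $q$ is a high type, then $I(T_q)=k+2$.
\end{thm}

\begin{proof}
Let $(M,\bar d)$ be a countable model of $T_q$. Let $h_0$ be the least high node
in the substructure generated by $\bar d$. By Lemma~\ref{cap}, for some $n$, the
substructure $B_0$ generated by $\bar d,c_0,\ldots,c_n$ is $n$-capped, with
$h(B_0)=h_0$. The number $n$, the diagram of $B_0$, and a term for $h_0$ can all
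be read off from $q$. Exactly one of the following $k+2$ cases holds.

\bigskip

\begin{tabular}{rl}
(A) & $h_0$ is the least high node of $M$.\\
(B$_i$) & $M$ has a least high node, which is below $h_0$ and has color $i$.\\
(C) & $M$ has no least high node.
\end{tabular}

\bigskip
\noindent
Isomorphic models fall under the same case.

\bigskip
\noindent
\textbf{Each case occurs}

\bigskip
Embed $B_0$ in a countable model of $T_0$. There, the nodes $y$ with
$c_n<y\leq h_0$ form a countable dense linear order in which each color is
dense. Divide this order into a nonempty lower part $J_0$, with no greatest
element, and a nonempty upper part $J_1$. We can arrange that $J_1=\{h_0\}$, or
that $J_1$ has a least element of color $i$ different from $h_0$, or that $J_1$
has no least element. Interpret $c_{n+1},c_{n+2},\ldots$ as an increasing
sequence of color $1$ that is cofinal in $J_0$.

We get a model of $T$ in which a node $z$ is high iff $z\wedge h_0\in J_1$. In
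this model, $B_0$ is $n$-capped with $h(B_0)=h_0$. By Lemma~\ref{cap}, the
diagram of $B_0\cup\{c_m:m>n\}$ is the same as in $M$, so $\bar d$ realizes $q$.
The different choices of $J_1$ give all of the cases.

\bigskip
\noindent
\textbf{Each case determines the model}

\bigskip
Suppose that $(M,\bar d)$ and $(M',\bar d')$ fall under the same case. Let
$\mathcal I$ be the set of matches that take $\bar d$ to $\bar d'$ and, in cases
(A) and (B$_i$), take the least high node of $M$ to that of $M'$. The natural
map from $B_0$ onto its counterpart in $M'$ is a match. In case (B$_i$), it
extends to the least high nodes, by Lemma~\ref{cap}. So $\mathcal I$ is not
empty.

Let $g:B\rightarrow B'$ be in $\mathcal I$, and let $x\in M$. For a large $m$,
take an $m$-capped $C$ containing $B\cup\{x\}$. Adding constants, we may suppose
that $g$ is an $m$-match.

Suppose that $h(C)<h(B)$. Then we are in case (C), so $M'$ has a high node
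strictly below $h(B')$. Between that node and $h(B')$, there is a node $y'$ with
the same color as $h(C)$, and $y'$ is high. By Lemma~\ref{cap}, we can extend
$g$ by sending $h(C)$ to $y'$. Thus, in every case, we may suppose that
$h(C)$ is in the domain of $g$, and that its image is high.

Now use an extension axiom to extend $g$ to an embedding of $C$ in $M'$, with
image $C'$. The node $g(h(C))$ is high, and its immediate predecessor in $C'$ is
$c_m$. So it is the least high node of $C'$, and $C'$ is $m$-capped. We have
extended $g$ to a member of $\mathcal I$ whose domain contains $x$. By symmetry,
$\mathcal I$ has the back-and-forth property. Therefore,
$(M,\bar d)\cong(M',\bar d')$.
\end{proof}

\section{Expansions by low types}

We now turn to models with no high nodes. We first build a large computable
structure $\mathcal N$, and then cut out of it a model for each graph.

\subsection{A large computable structure}

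\begin{definition}
An \emph{$n$-frame} is a finite labelled tree $B$ with distinguished nodes
$c_0<\cdots<c_n$ of color $1$, where $c_n$ is maximal. A label of $B$ is
\emph{marked} if it covers $c_n$. We write $B^+$ for the $(n+1)$-frame obtained
by attaching to $c_n$ a node $c_{n+1}$ of color $1$, covered by just the marked
labels.
\end{definition}

The frames $B$ and $B^+$ have the same marked labels. If $B\subseteq C$ are
$n$-frames with the same distinguished nodes, then $B^+\subseteq C^+$.

\begin{lem}
\label{plus}
Let $B$ be an $n$-frame that is a substructure of some labelled tree. Suppose
that $c_{n+1}>c_n$ is a node of color $1$ in that tree, covered by all marked
labels of $B$. Then $B\cup\{c_{n+1}\}$ is a substructure, and it is $B^+$.
\end{lem}

\begin{proof}
Let $z$ be a node of $B$. The node $z\wedge c_{n+1}$ is comparable with $c_n$.
It is not strictly above $c_n$, since $c_n$ is maximal in $B$. So
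$z\wedge c_{n+1}=z\wedge c_n$. If $e$ is an unmarked label of $B$, then
$c_n\wedge r_e(c_{n+1})=r_e(c_n)<c_n$. Since $r_e(c_{n+1})$ is comparable with
$c_n$, this gives $r_e(c_{n+1})=r_e(c_n)$.
\end{proof}

Consider a labelled tree with distinguished nodes $c_0<c_1<\cdots$ of color $1$.
A label is \emph{persistent} if it covers every $c_n$. A finite substructure is
\emph{$n$-trim} if it is an $n$-frame with respect to $c_0,\ldots,c_n$, and all
of its marked labels are persistent. In an $n$-trim substructure $B$, the marked
labels are therefore exactly the persistent ones. By Lemma~\ref{plus}, the set
$B\cup\{c_{n+1}\}=B^+$ is $(n+1)$-trim.

\begin{lem}
\label{big}
There is a computable labelled tree $\mathcal N$, with a computable sequence of
distinguished nodes $c_0<c_1<\cdots$ of color $1$, such that the following hold.
\begin{enumerate}
\item The vertices are the even numbers, and the set of persistent labels is
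computable.
\item Each finite subset lies in an $n$-trim substructure, for all sufficiently
large $n$.
\item Suppose that $B\subseteq\mathcal N$ is $n$-trim, and $C\supseteq B$ is an
$n$-frame with the same vertices and distinguished nodes. Then there is an
isomorphism from $C$ onto an $n$-trim substructure of $\mathcal N$ that is the
identity on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
We build a chain $A_0\subseteq A_1\subseteq\cdots$, where $A_m$ is an $m$-frame
and $A_0=\{c_0\}$. New nodes and labels receive the first unused odd numbers. We
have a requirement for each pair of $n$-frames $B\subseteq C$ with the same
vertices and distinguished nodes, where the universe of $B$ is a subset of
$\omega$ and $C$ is given up to isomorphism over $B$.

\bigskip

\begin{tabular}{rl}
$R_{B,C}$: & If $B$ is an $n$-trim substructure of $\mathcal N$,\\
& then $C$ has an $n$-trim copy over $B$.
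\end{tabular}

\bigskip
\noindent
List the requirements effectively. Say that $R_{B,C}$ is \emph{ready} at stage
$m$ if $n\leq m$, the frame $B$ is a substructure of $A_m$ with distinguished
nodes $c_0,\ldots,c_n$, and every marked label of $B$ is marked in $A_m$.

At stage $m$, look among the first $m$ requirements for the first one that is
ready and has not been treated. If there is none, let $A=A_m$. Otherwise, say it
is $R_{B,C}$. Apply the operation $+$ to $B$ and $C$ a total of $m-n$ times,
obtaining $m$-frames $B^*\subseteq C^*$. By Lemma~\ref{plus}, $B^*$ is the
substructure $B\cup\{c_{n+1},\ldots,c_m\}$ of $A_m$. Let $A$ be an amalgam of
$A_m$ and $C^*$ over $B^*$, as in Lemma~\ref{amalg}. The node $c_m$ is maximal
in both $A_m$ and $C^*$, and $A$ is their union, so $A$ is an $m$-frame. In
either case, let $A_{m+1}$ be $A^+$ together with the new vertex $2m$.

Let $\mathcal N=\bigcup_m A_m$. A label that is marked at one stage is marked at
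all later stages, and an unmarked label remains unmarked. So we can tell whether
a label is persistent as soon as it appears, and each $A_m$ is $m$-trim. This
gives 1 and 2. If $B$ is $n$-trim in $\mathcal N$, then $R_{B,C}$ is ready at all
large stages, so it is eventually treated. The marked labels of $C$ are marked
in $C^*$, so their copies are persistent. This gives 3.
\end{proof}

\subsection{Embedding the graphs}

Fix a low type $q$, possibly the type in no variables. Let $\bar d$ realize $q$
in some model of $T$. Choose $n_0$ so large that no node in $\bar d$ is
$\geq c_{n_0}$, and no non-persistent label in $\bar d$ covers $c_{n_0}$. Let
$B_q$ be the substructure generated by $\bar d,c_0,\ldots,c_{n_0}$. Each of its
nodes is $\leq$ one of the generators, and its labels are those in $\bar d$. So
$B_q$ is $n_0$-trim. By Lemma~\ref{plus} and quantifier elimination, in any
model of $T$, the copy of $\bar d$ in an $n_0$-trim copy of the frame $B_q$
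realizes $q$.

Divide the vertices of $\mathcal N$ into the numbers $w_a=4a$ and the set
$U=\{4a+2:a\in\omega\}$. Take $U_0\subseteq U$ of the same size as the set of
vertices of $B_q$. The substructure $U_0\cup\{c_0,\ldots,c_{n_0}\}$ is
$n_0$-trim. By Lemma~\ref{big}, we may suppose that $B_q$ is an $n_0$-trim
substructure of $\mathcal N$ with vertex set $U_0$.

For a graph $G\in UG$, let
$$V_G=U\cup\{w_a:a\in G\},$$
$$R_G=(U_0\times U_0)\cup\{(w_a,w_b):a,b\in G
\mbox{ are equal or adjacent}\}.$$
Let $M_G$ be the substructure of $\mathcal N$ consisting of
\begin{enumerate}
\item all nodes,
\item the vertices in $V_G$,
\item the non-persistent labels with both ends in $V_G$, and
\item the persistent labels whose pair of ends is in $R_G$.
\end{enumerate}
Then $B_q\subseteq M_G$. The intersection of $M_G$ with an $n$-trim substructure
of $\mathcal N$ is again $n$-trim. So each finite subset of $M_G$ lies in an
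$n$-trim substructure of $M_G$, for all large $n$.

\begin{lem}
\label{model}
For every graph $G$, the structure $(M_G,\bar d)$, with the constants $c_n$, is
a model of $T_q$.
\end{lem}

\begin{proof}
It is enough to verify the extension axioms. Let $B$ be a finite substructure of
$M_G$, and let $C\supseteq B$ be a finite labelled tree. Since $V_G$ is
infinite, we may identify the new vertices of $C$ with elements of
$V_G\setminus B$ and add them to $B$. So we may suppose that $B$ and $C$ have
the same vertices.

Take an $n$-trim $B_1$ with $B\subseteq B_1\subseteq M_G$. Let $A$ be an amalgam
of $B_1$ and $C$ over $B$. Form $A'$ by attaching to $c_n$ a new node $c_{n+1}$
of color $1$, covered by just the marked labels of $B_1$. Then $A'$ is an
$(n+1)$-frame extending $B_1^+$, with the same vertices and the same marked
labels.

By Lemma~\ref{big}, $A'$ has a copy over $B_1^+$ in $\mathcal N$. The labels of
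this copy that are outside $B_1$ do not cover $c_{n+1}$, so they are not
persistent. Their ends are in $V_G$. Hence, the copy lies in $M_G$, and it
includes the required copy of $C$ over $B$.
\end{proof}

\begin{lem}
\label{iso}
For graphs $G$ and $G'$, we have $G\cong G'$ iff
$(M_G,\bar d)\cong(M_{G'},\bar d)$ as models of $T_q$.
\end{lem}

\begin{proof}
For any vertices $u$ and $w$, there is a persistent label in $\mathcal N$ with
ends $(u,w)$. To see this, apply Lemma~\ref{big} to $B=\{c_0,u,w\}$ and its
extension by one marked label with those ends. So $R_G$ is exactly the set of
pairs of ends of persistent labels of $M_G$. An isomorphism from $(M_G,\bar d)$
onto $(M_{G'},\bar d)$ preserves persistence, and it fixes $U_0$, which is
generated by $\bar d$. It therefore takes $R_G\setminus(U_0\times U_0)$ onto
$R_{G'}\setminus(U_0\times U_0)$. The pairs $(w_a,w_a)$ identify the elements of
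the graphs, and the other pairs give the edges. So $G\cong G'$.

Conversely, suppose that $G\cong G'$. Then there is a bijection
$\sigma:V_G\rightarrow V_{G'}$ that fixes $U$ pointwise and takes $R_G$ onto
$R_{G'}$. Let $\mathcal I$ consist of the isomorphisms, for varying $n\geq n_0$,
from an $n$-trim substructure of $M_G$ onto one of $M_{G'}$, that fix $B_q$ and
$c_0,\ldots,c_n$ pointwise and agree with $\sigma$ on vertices. The identity on
$B_q$ is in $\mathcal I$.

Let $g\in\mathcal I$ have domain $B$, and let $x\in M_G$. For a large $m$, take
an $m$-trim $C\subseteq M_G$ containing $B\cup\{x\}$. Extend $g$ to the
constants up to $c_m$, using Lemma~\ref{plus}, and then to all vertices of $C$,
using $\sigma$. The domain and range are now $m$-trim. By Lemma~\ref{big}, we
can extend $g$ further, to an isomorphism from $C$ onto an $m$-trim
$C'\subseteq\mathcal N$.

The vertices of $C'$ are in $V_{G'}$. A persistent label of $C'$ is marked, so
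it is the image of a marked, and hence persistent, label of $C$. That label has
its pair of ends in $R_G$, so its image has its pair of ends in $R_{G'}$. Thus,
$C'\subseteq M_{G'}$, and the extended map is in $\mathcal I$. By symmetry,
$\mathcal I$ has the back-and-forth property, and we obtain the required
isomorphism.
\end{proof}

\begin{thm}
\label{low}
If $q$ is a low type, then $UG\leq_c Mod(T_q)$.
\end{thm}

\begin{proof}
Let $\Phi$ consist of the pairs $(D(F),\varphi)$, where $F$ is a finite graph
and $\varphi\in D(M_F,\bar d)$. Since $\mathcal N$ and its set of persistent
labels are computable, $\Phi$ is c.e.

If $F$ is an induced subgraph of $G$, then $M_F$ is a substructure of $M_G$.
Moreover, $M_G$ is the directed union of the structures $M_F$, for the finite
induced subgraphs $F$ of $G$. It follows that $\Phi(G)=(M_G,\bar d)$. By
Lemmas~\ref{model} and~\ref{iso}, $\Phi$ is a computable embedding.
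\end{proof}

\section{The effect of naming a constant}

The results of the last two sections combine to give the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Section~2 that $T$ is complete and decidable. The type in no variables
is low, so Theorem~\ref{low} gives 1. The type $p$ is high, so
Theorem~\ref{high} gives 2. Every type is either high or low, which gives 3.
\end{proof}

Taking $k=1$, we get the following.

\begin{cor}
There is a Borel complete theory that has exactly three countable models after
one element is named. In particular, naming a constant need not preserve Borel
completeness.
\end{cor}

We can also say exactly which countable values are possible.

\begin{cor}
Let $\mu\leq\aleph_0$ be a cardinal. There exist a complete theory $T'$ and a
type $q$ with $I(T')=2^{\aleph_0}$ and $I(T'_q)=\mu$ iff $\mu\geq 3$. When
$\mu\geq 3$, we may take $T'$ to be decidable and Borel complete, and $q$ to be
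a $1$-type.
\end{cor}

\begin{proof}
Certainly $I(T'_q)\neq 0$. If $I(T'_q)=1$, then $T'_q$ has finitely many
$n$-types for each $n$, by the Ryll-Nardzewski theorem. The same is then true of
$T'$, so $I(T')=1$. By a theorem of Vaught \cite{V}, no complete theory has
exactly two countable models. So $\mu\geq 3$ is necessary.

For finite $\mu\geq 3$, apply Theorem~\ref{main} with $k=\mu-2$. For
$\mu=\aleph_0$, take $k=1$, and let $T'$ be the theory of the disjoint union of
a model of $T$ and an algebraically closed field of characteristic $0$, with a
predicate for each part. This theory is complete and decidable. It is Borel
complete, since we may keep the field fixed while varying the other part. The
type $p$ determines a complete type of $T'$, and the corresponding expansion has
$3\cdot\aleph_0=\aleph_0$ countable models.
\end{proof}

\section{Problems}

We close with some questions that our construction does not answer. The theory
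$T$ has both the strict order property and the independence property, and we
have used both.

\begin{prob}
Is there a stable theory $T'$, with a type $q$, such that $I(T')=2^{\aleph_0}$
and $I(T'_q)\leq\aleph_0$?
\end{prob}

Our example reaches $2^{\aleph_0}$ models by having the most complicated
isomorphism problem possible. One may ask about the opposite extreme.

\begin{prob}
Is there a theory $T'$ with $2^{\aleph_0}$ countable models, classified by real
numbers in a Borel way, such that some $T'_q$ has only finitely many countable
models?
\end{prob}

Finally, removing constants cannot turn uncountably many models into countably
many. We do not know whether the finer analogue holds.

\begin{prob}
If $T'_q$ is Borel complete for some type $q$, must $T'$ be Borel complete?
\end{prob}

\end{document}
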